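\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\II}{\mathbb{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\Three}{\mathbf{3}}
\newcommand{\Horn}{\Lambda^2_1}
\newcommand{\id}{\mathsf{id}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ztwo}{\mathbb{Z}/2}
\newcommand{\Ah}{\widehat{A}}

\begin{document}
\title{When does a Segal type have a Rezk completion?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the status of Rezk's completion theorem in synthetic
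higher category theory. Working in univalent foundations over any
bounded distributive lattice, we show that every type satisfying the
based Segal condition and its dual has a fully faithful surjection
onto a Rezk type. The same holds for all Segal types under a choice
principle that is valid in the standard simplicial and cubical models.
The unrestricted theorem is nevertheless independent of simplicial
type theory: it fails in $\infty$-toposes that agree with simplicial
spaces up to any prescribed truncation level.
\end{abstract}

\section{Introduction}

\subsection{Precategories and their completions}

When the objects of a category form a space, two objects can be the
same in two senses: they can be identified in that space, or they can
be isomorphic. A good notion of category asks the two senses to agree.
Many constructions, such as the bar construction of a group, do not
have this property, and so one needs a way to repair the objects while
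leaving the morphisms alone.

Rezk~\cite{rezk} proved that this can always be done: every Segal
space has a fully faithful and essentially surjective map to a
complete Segal space. It follows that the maps of Segal spaces
inverted by completion are exactly the fully faithful and essentially
surjective ones. Lurie~\cite{lurie} extended the theorem to Segal
objects in an $\infty$-topos, and Ahrens, Kapulkin, and
Shulman~\cite{aks} proved its one-dimensional analogue inside
univalent foundations, where it has become a basic tool.

\subsection{Completion in synthetic higher category theory}

In the simplicial type theory of Riehl and Shulman~\cite{rs}, the
roles of Segal spaces and complete Segal spaces are taken by
\emph{Segal types} and \emph{Rezk types}. Rezk types can be described
by orthogonality~\cite{bw}, so every type has a reflection into them,
given by a higher inductive type~\cite{rss}. Bardomiano
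Mart\'inez~\cite{bardomiano} uses completions in this sense, specified
by their universal property, to study exponentiable functors.

The universal property does not tell us the arrows of the reflection.
The substance of Rezk's theorem is that they are the arrows we started
with, and we reserve the name \emph{Rezk completion} for a fully
faithful surjection onto a Rezk type. As far as we know, it has been
open whether every Segal type has one.

The classical theorem does not answer this question, for two reasons.
Its proof takes the colimit of a coherent simplicial diagram, which we
have no means to write down. Moreover, it concerns only \emph{closed}
Segal types. A statement in type theory also covers Segal types in an
arbitrary context, and Bakke, Sterling, Williams, and Ye~\cite{bswy}
have shown that such types can lack properties expected of categories.

\subsection{Outline of this paper}

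\subsubsection{The only candidate for a completion}
For a Segal type $A$ we consider the image $\Ah$ of the function
$A\to(A\to\UU)$ sending $a$ to $\hom(a,-)$. We show that $A$ has a
Rezk completion exactly when every directed path in $\Ah$ lifts to
$A$, and that the completion is then $\Ah$
(Theorem~\ref{thm:criterion}).

\paragraph*{Comparison with Ahrens, Kapulkin, and Shulman}
The use of the image of the Yoneda embedding is theirs~\cite{aks}.
They form the image in a category of presheaves, where the morphisms
are known in advance to be correct. Our image is formed in an ordinary
univalent universe, which need not be Segal, and the main work is to
find its directed paths. For external results relating univalence to
completeness, see Stenzel~\cite{stenzel}.

\paragraph*{Comparison with Gratzer, Weinberger, and Buchholtz}
As in their work~\cite{gwb}, our interval is an ordinary type and we
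have no extension types. We use none of the modalities and axioms with
which they construct categories of spaces and of
categories~\cite{gwb,gwb-cat}.

\subsubsection{Completion without axioms}
Pugh and Sterling~\cite{ps} decomposed the inner horn inclusion into a
family of inclusions indexed by the interval, and called a type
\emph{based Segal} when it is local for every member of the family. We
prove that a type satisfying this condition and its dual has a Rezk
completion, assuming only that the interval is a bounded distributive
lattice (Theorem~\ref{thm:based}).

\subsubsection{Completion in the standard models}
We isolate a principle of \emph{piecewise choice} for the interval and
show that it gives every Segal type a Rezk completion
(Theorem~\ref{thm:choice}). It holds for simplicial objects in any
$\infty$-topos, so we obtain the theorems of Rezk and Lurie for Segal
types in arbitrary contexts. It also holds in cubical spaces.

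\subsubsection{Independence}
Some hypothesis is necessary. For every $n$ we give a model with a
totally ordered interval that has the same $(n-1)$-truncated objects
as simplicial spaces and in which the completion theorem fails
(Theorem~\ref{thm:independence}). We also show that the dual condition
in Theorem~\ref{thm:based} cannot be dropped
(Theorem~\ref{thm:onesided}).

\section{Segal types over a lattice}

We reason informally in homotopy type theory~\cite{hottbook} with
univalent universes, pushouts, and truncations. The words ``exists'',
``inhabited'', and ``surjective'' have their truncated meanings.

\begin{definition}
An \emph{interval} is a set $\II$ with the structure of a bounded
distributive lattice. It is \emph{strict} when it is totally ordered
and $0\neq1$. By \emph{simplicial type theory} we mean homotopy type
theory with a strict interval.
\end{definition}

We fix an interval, not assumed to be strict, and write $[j,k]$ for
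$\{i\mid j\le i\le k\}$. Identifications coming from the lattice laws
are left implicit; they are unique because $\II$ is a set.

\subsection{Local classes of types}

A map $F\colon X\to Y$ is \emph{right orthogonal} to $u\colon K\to L$
when $X^L\to X^K\times_{Y^K}Y^L$ is an equivalence, and $X$ is
\emph{local} for $u$ when $X\to1$ is right orthogonal to $u$. For
fixed $F$, these maps $u$ are closed under composition, cobase change,
retracts, and products with any type. For fixed $u$, the local types
are closed under pullbacks and dependent products.

The type $\hom_X(x,y)$ of \emph{arrows} is the fibre of
$X^\II\to X\times X$ over $(x,y)$, and $\id_x$ is the constant arrow.
A \emph{path} always means a map out of $\II$. We call $X$
\emph{discrete} when it is local for $\II\to1$, and \emph{Segal} when
it is local for the inclusion $\Horn\subseteq\Delta^2$, where
\[
\Delta^2=\{(i,j)\mid i\ge j\},\quad
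\Horn=\{(i,j)\mid j=0\lor i=1\}.
\]
A union of two subtypes is their pushout over their intersection. Thus
$\Horn$ is two copies of $\II$ glued end to end.

\begin{definition}
For $j:\II$, put
\begin{align*}
(j{=}1)_\bot&=\{i\mid i=0\lor j=1\}\subseteq[0,j],\\
(j{=}0)^\top&=\{i\mid i=1\lor j=0\}\subseteq[j,1].
\end{align*}
A type is \emph{based Segal}~\cite{ps} when it is local for the first
inclusion for every $j$. We call it \emph{two-sided based Segal} when
it is local for both inclusions for every $j$.
\end{definition}

The sum over $j$ of the first inclusions is $\Horn\subseteq\Delta^2$,
so based Segal types are Segal~\cite{ps}. Writing the two unions as
pushouts gives
\begin{equation}\label{eq:cones}
\begin{aligned}
X^{(j=1)_\bot}&\simeq\textstyle
 \sum_{x}\bigl((j=1)\to\sum_y\hom(x,y)\bigr),\\
X^{(j=0)^\top}&\simeq\textstyle
 \sum_{y}\bigl((j=0)\to\sum_x\hom(x,y)\bigr).
\end{aligned}
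\end{equation}

\subsection{Composition and isomorphisms}

In a Segal type, composable arrows $f,g$ are the edges $t(-,0)$ and
$t(1,-)$ of a unique triangle $t$, whose diagonal is $g\circ f$. The
next lemma is due to Riehl and Shulman~\cite{rs} for a strict
interval. We check in the appendix that a lattice is enough.

\begin{lemma}\label{lem:basic}
Let $A$ be a Segal type.
\begin{enumerate}
\item Composition is unital and associative, and every function
between Segal types preserves identities and composites.
\item (Naturality.) For $F,G\colon X\to A$, a family
$\alpha:\prod_x\hom(Fx,Gx)$, and $w:\hom_X(x,y)$, we have
$Gw\circ\alpha_x=\alpha_y\circ Fw$.
\item (Yoneda.) The map $f\mapsto(-\circ f)$ is an equivalence from
$\hom(a,b)$ to $\prod_x(\hom(b,x)\to\hom(a,x))$.
\end{enumerate}
\end{lemma}

An arrow $f$ is \emph{invertible} when it has a left inverse and a
right inverse. By the unit and associativity laws, this is a
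proposition, and it holds exactly when every map $-\circ f$ is an
equivalence. We write $a\cong b$ for the type of invertible arrows. A
Segal type is \emph{Rezk} when the canonical maps
$(a=b)\to(a\cong b)$ are equivalences. The discrete types are the Rezk
types whose arrows are all invertible.

\subsection{Fully faithful maps and codiscrete types}

A map is \emph{fully faithful} when it induces equivalences on hom
types, that is, when it is right orthogonal to the endpoint map
$\Two\to\II$. A type $X$ is \emph{codiscrete} when $X\to1$ is fully
faithful.

\begin{definition}
A \emph{Rezk completion} of a Segal type is a fully faithful
surjection from it to a Rezk type.
\end{definition}

\begin{lemma}\label{lem:ff}
Let $F\colon X\to Y$ be fully faithful. If $Y$ is Segal, then so is
$X$. The converse holds when $F$ is surjective.
\end{lemma}

\begin{IEEEproof}
The map $\Three\to\Horn$ picking out the three vertices is a composite
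of two cobase changes of $\Two\to\II$. The map $\Three\to\Delta^2$ is
a retract, by $(i,j)\mapsto(i,i\land j)$, of the composite
$\Two\times\Two\to\II\times\Two\to\II\times\II$. So $F$ is right
orthogonal to both. Hence $X^{\Delta^2}\to X^{\Horn}$ is the base
change of $Y^{\Delta^2}\to Y^{\Horn}$ along $X^\Three\to Y^\Three$,
and this last map is surjective when $F$ is.
\end{IEEEproof}

\begin{corollary}\label{cor:codiscrete}
A codiscrete type $X$ is Segal and all its arrows are invertible. A
map $G$ from $X$ to a Segal type therefore determines isomorphisms
$Gx\cong Gy$ for all $x,y:X$.
\end{corollary}

In a codiscrete type we write $m_i(x,y)$ for the value at $i$ of the
unique arrow from $x$ to $y$. We have
\begin{equation}\label{eq:band}
m_i(x,x)=x,\qquad m_i(m_i(x,y),z)=m_i(x,z),
\end{equation}
because in each equation the two sides, as functions of $i$, are paths
with the same endpoints.

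\section{The image of the Yoneda map}

Throughout this section $A$ is a Segal type.

\subsection{Isomorphisms out of an object}

For $a:A$ we define the coslice and a subtype of it:
\[
a/A=\textstyle\sum_x\hom(a,x),\qquad E_a=\sum_x(a\cong x).
\]
The coslice is a fibre of $A^\II\to A$, so it is local for every map
for which $A$ is local. In particular it is Segal. An object $c$ of a
Segal type is \emph{initial} when every $\hom(c,x)$ is contractible.
Arrows between initial objects are invertible, and an object
isomorphic to an initial one is initial.

\begin{lemma}\label{lem:E}
The subtype $E_a\subseteq a/A$ consists of exactly the initial objects,
and it is codiscrete.
\end{lemma}

\begin{IEEEproof}
For $f:a/A$, the path $s\mapsto f(-\land s)$ is an arrow $H_f$ from
$\id_a$ to $f$. For any other such arrow $w$, naturality gives
$w\circ H_{\id_a}=H_f$. The path underlying $H_{\id_a}$ is constant,
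so this arrow is invertible and $w=H_f\circ H_{\id_a}^{-1}$. Thus
$\id_a$ is initial.

If $f:a\cong b$, then $-\circ f$ is an equivalence $b/A\to a/A$ taking
$\id_b$ to $f$, so $f$ is initial. Conversely, if $f$ is initial then
$H_f$ is invertible. The projection $a/A\to A$ takes $H_f$ to $f$, so
$f$ is invertible.

For codiscreteness it now suffices to show that if a path $w$ in $a/A$
has initial endpoints, then each $w(i)$ is initial. Let $c=w(0)$, and
define $T_i\colon a/A\to a/A$ by taking $T_i(x)$ to be the value at
$i$ of the unique arrow from $c$ to $x$. Then $T_i(c)=c$ and
$T_i(w(1))=w(i)$. Like any function between Segal types, $T_i$
preserves isomorphisms. From $c\cong w(1)$ we obtain $c\cong w(i)$.
\end{IEEEproof}

The following lemma will let us recognise equivalences without
calculating them.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $c\colon K\to A$ be any map, and let $Z_c=\prod_{k:K}E_{c(k)}$ with
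its projection to $A^K$. Every map $Z_c\to Z_c$ over $A^K$ is an
equivalence.
\end{lemma}

\begin{IEEEproof}
Such a map is a family of endomaps $\theta$ of the types
$\prod_k(c(k)\cong g(k))$, indexed by $g:A^K$. Fix $(g,\alpha):Z_c$
and $k:K$. The type $Z_c$ is codiscrete, so there is an arrow from
$(c,\id)$ to $(g,\alpha)$; let $v:\hom(c(k),g(k))$ be its image under
the $k$th projection to $A$. Apply naturality along this arrow to the
two families $(h,\beta)\mapsto\beta_k$ and
$(h,\beta)\mapsto\theta(\beta)_k$. We get
\[
\alpha_k=v,\qquad \theta(\alpha)_k=v\circ\theta(\id)_k.
\]
Hence $\theta$ is componentwise precomposition with the isomorphisms
$\theta(\id)_k$, which is an equivalence.
\end{IEEEproof}

\subsection{The candidate and its universal property}

\begin{definition}
Let $\Ah$ be the image of the map $A\to(A\to\UU)$ sending $a$ to
$\hom(a,-)$, and let $\eta\colon A\to\Ah$ be the induced surjection.
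\end{definition}

By univalence and Lemma~\ref{lem:basic}(3),
\begin{equation}\label{eq:paths}
(\eta a=\eta b)\simeq(a\cong b).
\end{equation}
Thus $\fib_\eta(\eta a)\simeq E_a$. As $\eta$ is surjective, every
fibre of $\eta$ is inhabited and codiscrete. There is no increase in
size: the image of a small type in a type with small identity types is
equivalent to a small type, by Rijke's join construction~\cite{join}.

\begin{lemma}\label{lem:universal}
For every Rezk type $R$, restriction $R^{\Ah}\to R^A$ is an
equivalence.
\end{lemma}

\begin{IEEEproof}
This map is the product over $P:\Ah$ of the diagonal maps
$R\to R^{\fib_\eta(P)}$. Being an equivalence is a proposition, so it
suffices to treat $R\to R^{E_a}$. Evaluation at $\id_a$ is a
retraction of this map. It is also a section: for $G\colon E_a\to R$,
Corollary~\ref{cor:codiscrete} and the Rezk condition give
$G(\id_a)=G(x)$ for all $x$.
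\end{IEEEproof}

\subsection{Lifting paths}

The lifts of a path $P\colon\II\to\Ah$ are the sections of the family
$i\mapsto\fib_\eta(P(i))$. So $\eta$ is fully faithful exactly when,
for every $P$, the restriction map
\begin{equation}\label{eq:restrict}
\textstyle\prod_i\fib_\eta(P(i))\to
\fib_\eta(P(0))\times\fib_\eta(P(1))
\end{equation}
is an equivalence.

\begin{lemma}\label{lem:lift}
If $P$ has a lift, then \eqref{eq:restrict} is an equivalence.
\end{lemma}

\begin{IEEEproof}
We may assume $P=\eta f$ for a path $f$ in $A$. Then
\eqref{eq:restrict} is the restriction map $r\colon Z_f\to X$, where
$X=E_{f(0)}\times E_{f(1)}$. Define $G\colon X\to A^\II$ by
\[
G(u,v)=v\circ f\circ u^{-1},
\]
so that $G(\id,\id)=f$. As $X$ is codiscrete,
Corollary~\ref{cor:codiscrete} applied to $G(-)(i)$ gives isomorphisms
$f(i)\cong G(x)(i)$ for all $x$ and $i$. These define a map
$s\colon X\to Z_f$ whose projection to $A^\II$ is $G$.

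The endpoints of $G(u,v)$ are the codomains of $u$ and $v$, so $rs$ is
a map over $A^\Two$. For $(g,\alpha):Z_f$, naturality gives
$g\circ\alpha_0=\alpha_1\circ f$, and so $G(\alpha_0,\alpha_1)=g$.
Thus $sr$ is a map over $A^\II$. By Lemma~\ref{lem:rigid}, both $rs$
and $sr$ are equivalences, and therefore so is $r$.
\end{IEEEproof}

\begin{theorem}\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
\item $A$ has a fully faithful map to some Rezk type.
\item $\eta\colon A\to\Ah$ is fully faithful.
\item For every path in $\Ah$ there exists a lift to $A$.
\item $\eta$ is a Rezk completion.
\end{enumerate}
Every Rezk completion of $A$ is equivalent to $\eta$ under $A$.
\end{theorem}

\begin{IEEEproof}
Condition (2) implies (3) because the codomain of \eqref{eq:restrict}
is inhabited. Lemma~\ref{lem:lift} gives the converse, and (4) implies
(1) trivially.

Assume (2). Then $\Ah$ is Segal by Lemma~\ref{lem:ff}. For fixed $a$,
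the composites
\[
(a\cong b)\simeq(\eta a=\eta b)\to(\eta a\cong\eta b)\simeq(a\cong b)
\]
form an endomap of $E_a$ over $A$. They are equivalences by
Lemma~\ref{lem:rigid}, and hence so are the middle maps. Since $\eta$
is surjective, $\Ah$ is Rezk, which proves (4).

Finally, let $F\colon A\to R$ be fully faithful with $R$ Rezk. The map
$R\to(A\to\UU)$ sending $r$ to $\hom(r,F-)$ takes $Fa$ to $\hom(a,-)$.
It therefore restricts to a surjection
$N\colon\operatorname{im}F\to\Ah$ with $NF=\eta$. The composites
\[
(a\cong b)\simeq(Fa=Fb)\xrightarrow{\,N\,}(\eta a=\eta b)
\simeq(a\cong b)
\]
are equivalences by Lemma~\ref{lem:rigid}. So $N$ is an embedding, and
hence an equivalence. This proves the last assertion. It also factors
$F$ as $\eta$ followed by an embedding $\Ah\to R$. On hom types, the
equivalence induced by $F$ factors as the map induced by $\eta$
followed by an embedding. Both factors must be equivalences, which
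proves (2).
\end{IEEEproof}

\begin{corollary}\label{cor:dk}
Let $A$ and $B$ be Segal types with Rezk completions.
\begin{enumerate}
\item $\eta\colon A\to\Ah$ is the reflection of $A$ into Rezk types.
\item A map $F\colon A\to B$ is fully faithful and essentially
surjective if and only if $R^B\to R^A$ is an equivalence for every
Rezk type $R$.
\item If all arrows of $A$ are invertible, then $\Ah$ is the discrete
reflection of $A$, and $\hom(a,b)\simeq(\eta a=\eta b)$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Part (1) is Lemma~\ref{lem:universal}. For (2), the second condition
says that the induced map $\widehat F\colon\Ah\to\widehat B$ is an
equivalence. The first says that $\widehat F$ is fully faithful and
surjective. These agree because a fully faithful map between Rezk
types is an embedding. In (3), all arrows of the Rezk type $\Ah$ are
invertible, so it is discrete; now use (1) and \eqref{eq:paths}.
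\end{IEEEproof}

\section{Main results on the existence of completions}

\subsection{Two-sided based Segal types}

For a based Segal type we can study \eqref{eq:restrict} one point of
the interval at a time, which avoids having to choose a lift.

\begin{lemma}\label{lem:split}
Let $A$ be two-sided based Segal. For every $a:A$ and $j:\II$, the
diagonal map
\[
\delta\colon E_a\to E_a^{\,(j=0)}\times E_a^{\,(j=1)}
\]
is an equivalence.
\end{lemma}

\begin{IEEEproof}
Write $E=E_a$ and $e=\id_a$. The coslice $a/A$ is two-sided based
Segal. Given $x:E$ and $u:E^{(j=1)}$, the unique arrows from $x$ to
the values of $u$ determine a map $(j{=}1)_\bot\to a/A$ by
\eqref{eq:cones}. Let $s(x,u):a/A$ be the value at $j$ of its unique
extension to $[0,j]$. When $u$ is constant at $y$, the arrow from $x$
to $y$ restricts to such an extension, so
\begin{equation}\label{eq:s}
s(x,\const\,y)=m_j(x,y).
\end{equation}
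The domain of $s$ is codiscrete and $s(e,\const\,e)=e$. By
Corollary~\ref{cor:codiscrete}, every value of $s$ is isomorphic to
$e$, and so $s$ takes values in $E$ by Lemma~\ref{lem:E}.

If $j=0$, then $s(x,u)=x$ by construction. Given $p:j=1$, the function
$u$ is constant at $u(p)$, and \eqref{eq:s} gives $s(x,u)=u(p)$.

The same construction for $(j{=}0)^\top\subseteq[j,1]$ gives a map
$t\colon E^{(j=0)}\times E\to a/A$ with $t(\const\,x,y)=m_j(x,y)$. For
the same reasons, it takes values in $E$ and satisfies $t(v,y)=v(q)$
whenever $q:j=0$.

Define $\gamma(v,u)=s(t(v,e),u)$. This agrees with $v$ when $j=0$ and
with $u$ when $j=1$, so $\delta\gamma$ is the identity. In the other
direction, \eqref{eq:band} gives
\[
\gamma(\delta x)=m_j(m_j(x,e),x)=m_j(x,x)=x.
\]
Thus $\gamma$ is inverse to $\delta$.
\end{IEEEproof}

\begin{theorem}\label{thm:based}
Over any interval, every two-sided based Segal type has a Rezk
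completion.
\end{theorem}

\begin{IEEEproof}
Let $P$ be a path in $\Ah$ and put $D_j=\fib_\eta(P(j))$. The
conclusion of Lemma~\ref{lem:split} is a proposition and $\eta$ is
surjective, so that conclusion holds for every fibre of $\eta$.
Therefore
\[
\textstyle\prod_jD_j\simeq
\prod_j\bigl(D_j^{\,(j=0)}\times D_j^{\,(j=1)}\bigr)
\simeq D_0\times D_1.
\]
This composite is \eqref{eq:restrict}. So $\eta$ is fully faithful, and
Theorem~\ref{thm:criterion} applies.
\end{IEEEproof}

\subsection{Piecewise choice}

Condition (3) of Theorem~\ref{thm:criterion} would be immediate if
every family of inhabited types over $\II$ had a section. This is
false in simplicial spaces, where the cover of the square by two
triangles does not split. We use a local principle instead, analogous
to Zariski-local choice in synthetic algebraic geometry~\cite{cch}.

\begin{definition}
A \emph{subdivision} is a chain $0=j_0\le\dots\le j_r=1$, with
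$r\ge1$, each member of which is comparable with every element of
$\II$. The interval satisfies \emph{piecewise choice} when, for every
family of inhabited types over $\II$, there exist a subdivision and a
section of the family over each segment $[j_k,j_{k+1}]$.
\end{definition}

The sections are not required to agree where the segments meet. For
the fibres of $\eta$, we can correct them until they do.

\begin{lemma}\label{lem:glue}
Let $A$ be Segal, and let $j$ be comparable with every element of
$\II$. A path $P$ in $\Ah$ that lifts over $[0,j]$ and over $[j,1]$
has a lift.
\end{lemma}

\begin{IEEEproof}
Put $D_i=\fib_\eta(P(i))$, and let $\sigma$ and $\tau$ be sections over
$[0,j]$ and $[j,1]$. The path $P(-\land j)$ has the lift
$\sigma(-\land j)$. By Lemma~\ref{lem:lift} there is therefore
$\sigma':\prod_iD_{i\land j}$ with $\sigma'_1=\tau_j$. The path
$i\mapsto\sigma'_{i\lor j}$ in the codiscrete type $D_j$ runs from
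$\sigma'_j$ to $\tau_j$. Evaluating it at $j$ gives
\[
\sigma'_j=m_j(\sigma'_j,\tau_j).
\]
Likewise $P(-\lor j)$ has a lift, so there is
$\tau':\prod_iD_{i\lor j}$ with $\tau'_0=\sigma'_j$. Evaluating the
path $i\mapsto\tau'_{i\land j}$ at $j$ gives
\[
\tau'_j=m_j(\sigma'_j,\tau'_j).
\]
For $i\ge j$ define $\tau''_i=m_j(\tau'_i,\tau_i)$ in $D_i$. By
\eqref{eq:band},
\[
\tau''_j=m_j(m_j(\sigma'_j,\tau'_j),\tau_j)
=m_j(\sigma'_j,\tau_j)=\sigma'_j.
\]
The interval is the pushout of $[0,j]$ and $[j,1]$ over $\{j\}$. So
$\sigma'$ on the first segment and $\tau''$ on the second glue to a
lift of $P$.
\end{IEEEproof}

\begin{theorem}\label{thm:choice}
If the interval satisfies piecewise choice, then every Segal type has
a Rezk completion.
\end{theorem}

\begin{IEEEproof}
We verify Theorem~\ref{thm:criterion}(3). Given $P$, take a subdivision
and lifts over its segments. Then $P(-\land j_1)$ has a lift. If
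$P(-\land j_k)$ has a lift, then $P(-\land j_{k+1})$ lifts over
$[0,j_k]$. It also lifts over $[j_k,1]$, using the given lift over
$[j_k,j_{k+1}]$. So it has a lift by Lemma~\ref{lem:glue}. By
induction, $P=P(-\land j_r)$ has a lift.
\end{IEEEproof}

From now on we use Shulman's theorem~\cite{shulman} that homotopy type
theory can be interpreted in any Grothendieck $\infty$-topos.
Surjections are interpreted as effective epimorphisms.

\begin{corollary}\label{cor:models}
The statement that every Segal type has a Rezk completion is valid in
simplicial objects of any $\infty$-topos $\mathcal X$, with
$\II=\Delta^1$. It is also valid in presheaves of spaces on the
category of posets $[1]^n$ and monotone maps, with $\II=[1]$.
\end{corollary}

\begin{IEEEproof}
We verify piecewise choice. Given an effective epimorphism
$Y\to\Gamma\times\II$, we need a subdivision and sections locally on
$\Gamma$. In the cubical case we may take $\Gamma$ representable. Then
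$\Gamma\times\II$ is representable, so the epimorphism has a section.

In the simplicial case we may take $\Gamma=U\times\Delta^n$ with
$U\in\mathcal X$. The coordinates of $\Delta^n$ give a subdivision
whose segments are the $n+1$ simplices $U\times\Delta^{n+1}$ of the
prism $\Gamma\times\II$. A section over one of these is a lift of a
map $U\to(\Gamma\times\II)_{n+1}$ to $Y_{n+1}$. Effective epimorphisms
of simplicial objects are levelwise, so these finitely many lifts
exist after passing to a cover of $U$.
\end{IEEEproof}

\section{Segal types without completions}

The obstruction will be that a discrete group need not have a discrete
delooping.

\begin{lemma}\label{lem:obstruction}
Let $A$ be a Segal type in which all arrows are invertible and all hom
types are inhabited, and suppose $\hom(a,a)\simeq K(\Ztwo,n)$ for some
$a:A$. If $A$ has a Rezk completion, then $K(\Ztwo,n+1)$ is discrete.
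\end{lemma}

\begin{IEEEproof}
By Corollary~\ref{cor:dk}(3), $\Ah$ is discrete and connected, with
loop space $K(\Ztwo,n)$ at $\eta a$. So it is a pointed $n$-connected
$(n+1)$-type whose group $\pi_{n+1}$ has two elements. Pointed
$n$-connected $(n+1)$-types are determined by this group~\cite{bdr},
so $\Ah\simeq K(\Ztwo,n+1)$.
\end{IEEEproof}

\subsection{An interval with a generic cohomology class}

We now work externally. Let $\Int$ be the category of finite total
orders with distinct endpoints $0<1$, and monotone maps preserving the
endpoints. It is equivalent to $\Delta^{\mathrm{op}}$. Simplicial
spaces are thus functors from $\Int$ to spaces, and $\Delta^1$ is the
forgetful functor.

Fix $n\ge0$ and let $B=K(\Ztwo,n+1)$, with base point $*$. Define an
$\infty$-category $\DD_n$ as the pullback of $\Int$ and the slice over
$(B,*,*)$, taken over the $\infty$-category of bipointed spaces. An
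object is a pair $(M,T)$ with $M\in\Int$ and $T\colon M\to B$ based at
both endpoints. A morphism $(M,T)\to(N,S)$ is a map
$\varphi\colon M\to N$ in $\Int$ with a homotopy $S\varphi\simeq T$
relative to the endpoints.

Let $p\colon\DD_n\to\Int$ be the projection, and let $\EE_n$ be the
$\infty$-topos of functors from $\DD_n$ to spaces. Restriction $p^*$
preserves limits and colimits, so $\II=p^*\Delta^1$ is a strict
interval in $\EE_n$. The constant functor at $B$ interprets the type
$K(\Ztwo,n+1)$. We write $y(d)$ for the functor corepresented by $d$.

We need to compute maps out of $y(d)\times\II$. Let $d=(M,T)$ with
$M=\{j_0<\dots<j_r\}$. Over $y(d)$ the elements $j_k$ form a
subdivision. So $y(d)\times\II$ is the iterated pushout of its segments
$Q_0,\dots,Q_{r-1}$ along copies of $y(d)$. A point of $Q_k(N,S)$ is a
morphism $d\to(N,S)$, over some $\varphi$, together with
$x\in[\varphi j_k,\varphi j_{k+1}]$.

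Let $M_k$ be $M$ with a new element between $j_k$ and $j_{k+1}$, and
let $T_b$ extend $T$ by sending this element to $b\in B$. The map
$Q_k\to B$ given by $S(x)$ has fibre $y(M_k,T_b)$ over $b$. Hence
$Q_k$ is the colimit of these fibres, and for every $Y\in\EE_n$,
\begin{equation}\label{eq:segment}
\Map(Q_k,Y)\simeq\lim_{b\in B}Y(M_k,T_b).
\end{equation}

\begin{lemma}\label{lem:model}
The model $\EE_n$ has the following properties.
\begin{enumerate}
\item $p^*$ is an equivalence on $(n-1)$-truncated objects.
\item The constant object $B$ is not discrete.
\item If $X$ is an $n$-truncated simplicial space and $L$ is
$\Delta^1$, $\Delta^2$, or $\Horn$, then the comparison map
$p^*(X^L)\to(p^*X)^{p^*L}$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(1) The functor $p$ is essentially surjective. On mapping spaces its
fibres are finite powers of $\Omega B$, which are $(n-1)$-connected.
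So $p$ becomes an equivalence when mapping spaces are
$(n-1)$-truncated, and functors into $(n-1)$-truncated spaces depend
only on this truncation.

(2) The object $d$ with $M=\{0<1\}$ is initial, so $y(d)=1$ and
$Q_0=\II$. By \eqref{eq:segment}, $\Map(\II,B)\simeq B^B$. This space
has two components, whereas $\Map(1,B)\simeq B$ is connected.

(3) First let $L=\Delta^1$. At $d$, the comparison is a map
\[
\Map(y(M)\times\Delta^1,X)\to\Map(y(d)\times\II,p^*X).
\]
It respects the decompositions into segments, those of
$y(M)\times\Delta^1$ being the simplices $y(M_k)$. On the overlaps it
is the identity of $X(M)$. The diagram $b\mapsto(M_k,T_b)$ lies in a
fibre of $p$, so by \eqref{eq:segment} the comparison on the $k$th
segment is the diagonal $X(M_k)\to X(M_k)^B$. This is an equivalence,
as $B$ is $n$-connected and $X(M_k)$ is $n$-truncated.

Applying this to both $X$ and $X^{\Delta^1}$ gives the case
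$L=\Delta^1\times\Delta^1$, and so the case of its retract $\Delta^2$.
The case of the pushout $\Horn$ follows since $p^*$ preserves pushouts
and pullbacks.
\end{IEEEproof}

\begin{theorem}\label{thm:independence}
For every $n\ge0$, the statement that every $n$-truncated Segal type
has a Rezk completion is not valid in $\EE_n$. The statement that
every Segal type has a Rezk completion is neither provable nor
refutable in simplicial type theory.
\end{theorem}

\begin{IEEEproof}
Let $\nabla B$ be the simplicial space $[k]\mapsto B^{k+1}$. Maps into
it depend only on vertices, so it is codiscrete and the base point
$1\to\nabla B$ is fully faithful. Pull this map back along the diagonal
from the constant simplicial space $B$. We obtain a fully faithful map
$X\to B$, where $X_k\simeq(\Omega B)^k$ is the bar construction.

In simplicial spaces the constant object $B$ is discrete and connected.
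So $X$ is Segal by Lemma~\ref{lem:ff}, its arrows are invertible, its
hom types are inhabited, and $\hom(*,*)\simeq K(\Ztwo,n)$. These
properties are expressed using finite limits and effective
epimorphisms among $X$, $X^{\Delta^1}$, $X^{\Delta^2}$, and
$X^{\Horn}$. As $X$ is $n$-truncated, Lemma~\ref{lem:model}(3)
transfers them to $p^*X$. If $p^*X$ had a Rezk completion, then
Lemma~\ref{lem:obstruction} would contradict
Lemma~\ref{lem:model}(2).

The statement is therefore not provable. It is not refutable by
Corollary~\ref{cor:models}.
\end{IEEEproof}

For $n\ge1$ the sets of $\EE_n$, together with the interval, form the
topos of simplicial sets. So the completion theorem remains unprovable
if we assume Phoa's principle, or any other property of the interval
in the internal logic of that topos.

\subsection{One based Segal condition is not enough}

\begin{theorem}\label{thm:onesided}
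The statement that every based Segal set has a Rezk completion is not
valid in $\EE_0$.
\end{theorem}

\begin{IEEEproof}
Up to equivalence, $\DD_0$ has the same objects as $\Int$. A morphism
$M\to N$ is a pair $(\varphi,h)$, where $\varphi$ is in $\Int$ and
$h\colon M\to\Ztwo$ vanishes at the endpoints. Composition is
$(\psi,g)(\varphi,h)=(\psi\varphi,g\varphi+h)$.

Let $V(M)$ be the set of pairs $(U,g)$, where $U\subseteq M$ is an
upper set containing $1$ but not $0$, and $g\colon U\to\Ztwo$ has
$g(1)=0$. This is contravariant in $M$, with
\[
(\varphi,h)^*(U,g)=(\varphi^{-1}U,\;g\varphi+h).
\]
Put $W(M)=(\Ztwo)^{V(M)}$. The group $\Ztwo$ acts freely on $W$ by
adding constants; let $q\colon W\to A$ be the quotient. We show that
$A$ is the required example.

Write $\Two=\{0<1\}$. The set $V(\Two)$ has one element, and every
element of $V(M)$ is its pullback along some morphism $M\to\Two$.
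Consequently a natural map into $W$ is determined by its component at
$\Two$.

\emph{Step 1: $W$ is codiscrete.}
At $\Two$, every element of $y(M)\times\II$ lies over an endpoint, so
$W^\II\to W\times W$ is injective. It is surjective because of the
natural formula
\begin{equation}\label{eq:m}
m_i(w_0,w_1)(U,g)=
\begin{cases}w_1(U,g)&\text{if }i\in U,\\
w_0(U,g)&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 2: $W$ is based Segal.}
Fix $j\in M$, and let $S_j\subseteq y(M)$ be the subfunctor where
$\varphi(j)=1$. Its elements at $\Two$ are the pairs $(\chi_U,g)$ with
$j\in U$, where $\chi_U$ is the characteristic function. So two
elements of $W(M)$ agree on $S_j$ exactly when they agree at all
$(U,g)$ with $j\in U$.

We claim that every $\alpha\colon S_j\to W$ extends to $y(M)$. If
$j=0$ then $S_j$ is empty, so assume $j\ne0$. Let
$\varphi\colon M\to N$ collapse $[j,1]$ to $1$. An element
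$(\chi_U,g)$ of $S_j(\Two)$ factors as
$(\chi_{\varphi U},g')(\varphi,h)$. Here $h$ agrees with $g$ on
$[j,1]$ and is zero elsewhere, and $g'$ agrees with $g$ below $j$ and
is zero at $1$. Naturality gives
\[
\alpha(\chi_U,g)=\alpha(\varphi,h)(\varphi U,g'|_{\varphi U}),
\]
which depends only on $U$ and $g|_U$. We obtain a function on the part
of $V(M)$ where $j\in U$, and extending it by zero proves the claim.

Internally, then, $W\to W^{(j=1)}$ is surjective for every $j:\II$.
Moreover, by \eqref{eq:m}, $m_j(w_0,w_1)$ depends only on $w_0$ and the
image of $w_1$ in $W^{(j=1)}$. By \eqref{eq:cones} and Step 1, the
based Segal condition asks that
\[
W^{[0,j]}\to W\times W^{(j=1)},\quad
f\mapsto(f(0),\const\,f(j))
\]
be a bijection. It is surjective: given $(w_0,u)$, extend $u$ to some
$w_1$ and restrict the arrow from $w_0$ to $w_1$. For injectivity,
codiscreteness applied to $f(-\land j)$ gives $f(i)=m_i(f(0),f(j))$ for
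$i\le j$. The case $i=j$ shows that the image of $f$ determines $f(j)$,
and so it determines $f$.

\emph{Step 3: paths in $A$ lift to $W$.}
By \eqref{eq:segment}, a map from $Q_k$ to a set-valued functor is an
element at $M_k$ fixed by $\tau=(\id,h)$, where $h$ is nonzero only at
the new element. If the class of $w\in W(M_k)$ is fixed, then
$\tau w=w+c$ for a constant $c$. But $\tau$ fixes
$(\{1\},0)\in V(M_k)$, so $c=0$. Thus a map $y(M)\times\II\to A$ lifts
over each $Q_k$. Consecutive lifts differ by a constant on their
common copy of $y(M)$. We translate them in turn so that they agree,
and glue.

\emph{Step 4: $A$ is based Segal.}
The set $\Ztwo$ is discrete by Lemma~\ref{lem:model}(3), so two lifts
of a path differ by a constant. With Step 3, this shows that $q$ is
right orthogonal to $\{0\}\to\II$. It is therefore right orthogonal to
the retract $\{0\}\to[0,j]$. It is also right orthogonal to
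$\{0\}\to(j{=}1)_\bot$, which is a cobase change of
$\{0\}\times(j=1)\to\II\times(j=1)$. Hence
$W^{[0,j]}\to W^{(j=1)_\bot}$ is the base change of
$A^{[0,j]}\to A^{(j=1)_\bot}$ along the surjection $q$. By Step 2, $A$
is based Segal.

Every arrow of $A$ is the image of an arrow of $W$ and so is
invertible. The hom types of $A$ are inhabited because those of $W$
are. By unique path lifting and Step 1, $\hom(q0,q0)$ is the orbit of
the zero function, which is $\Ztwo$. By Lemma~\ref{lem:obstruction}, a
Rezk completion of $A$ would contradict Lemma~\ref{lem:model}(2).
\end{IEEEproof}

\section{Conclusions and future work}

The image of the Yoneda map is the only possible Rezk completion of a
Segal type, and simplicial type theory cannot decide whether it always
is one. There are two ways to recover Rezk's theorem. One can
strengthen the Segal condition to its two-sided based form, which
needs no new axiom. Alternatively, one can keep the usual definition
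and assume piecewise choice, which is valid in the standard models and
can be stated without modalities.

We do not know whether the completion of a two-sided based Segal type
is again based Segal. The proof of Lemma~\ref{lem:ff} does not apply,
since it would require us to lift partial elements along $\eta$. It
would also be useful to have a choice principle for the interval alone
that is equivalent to the completion theorem.

\appendix

\subsection{Omitted proof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:basic}]
For an arrow $f$, the triangles $(i,j)\mapsto f(i)$ and
$(i,j)\mapsto f(j)$ witness the two unit laws. A function carries
constant paths to constant paths and triangles to triangles, so it
preserves identities and composites.

For naturality, consider the square $\beta(i,s)=\alpha_{w(s)}(i)$. The
triangles $(i,j)\mapsto\beta(i,j)$ and $(i,j)\mapsto\beta(j,i)$ exhibit
its diagonal as $Gw\circ\alpha_x$ and as $\alpha_y\circ Fw$
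respectively.

Now let $\theta:\prod_x(\hom(b,x)\to\hom(a,x))$, and let $t$ be the
triangle that composes $g:\hom(b,x)$ with $h:\hom(x,y)$. The paths
$g_s(i)=t(i,i\land s)$ are arrows from $b$ to $h(s)$, with $g_0=g$ and
$g_1=h\circ g$. Naturality for the family $s\mapsto\theta(g_s)$ gives
\[
\theta(h\circ g)=h\circ\theta(g).
\]
Taking $\theta=(-\circ f)$ proves associativity. Taking $g=\id_b$ shows
that $\theta=(-\circ\theta(\id_b))$. Together with $\id_b\circ f=f$,
this makes evaluation at $\id_b$ inverse to $f\mapsto(-\circ f)$.
\end{IEEEproof}

\end{document}
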